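\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\paragraph{Proof:}}
\newcommand{\qed}{Q.E.D.\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\tS}{\widetilde S}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{Levi-flat fillings of tori over bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. We fill tori fibered over the boundary of an arbitrary compact
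bordered surface by a Levi-flat hypersurface of class $C^{1,\alpha}$.
The almost complex structure has complex fibers and satisfies a growth
condition of Osgood type. Both the growth condition and the smoothness
are sharp.

MSC: 32Q65, 32V40, 35Q15.

Key words: almost complex structure, Levi-flat hypersurface, bordered
surface, Riemann--Hilbert problem.

\section{Introduction}

A torus fibered over the unit circle by Jordan curves around the origin
bounds a Levi-flat hypersurface in $\C^2$. This goes back to Shnirelman
\cite{Sh} and Forstneri\v c \cite{Fo}. Sukhov and Tumanov \cite{ST}
extended it to almost complex structures for which the vertical lines are
complex, assuming uniform bounds on the vertical derivatives of the
structure. We improve their theorem in two ways (Theorem \ref{main}).
The base disc is replaced by any compact surface with boundary, and the
derivative bounds are replaced by an optimal growth condition. Over a
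general base the leaves are multivalued and need not be compact, and the
hypersurface need not be $C^2$. We prove that it can always be found in
a class $C^{1,\alpha}$.

Let $\D$ be the unit disc and $\C^*=\C\setminus\{0\}$. Let $S$ be a compact
connected oriented smooth surface with boundary $bS\ne\emptyset$, and let
$\tS$ be its universal covering. We fix an orientation preserving immersion
$z=x+iy:S\to\C$ and use it as a local coordinate on $S$ and $\tS$; for
$S=\overline\D$ it is the identity. Points of $S$ and $\tS$ are also
denoted by $z$. Smooth means $C^\infty$ up to the boundary.

In the coordinates $Z=(z,w)$ on $S\times\C$, we consider smooth almost
complex structures $J$ whose complex curves are given by
\begin{equation}\label{A}
Z_{\bar\zeta}=A(Z)\overline{Z_\zeta},\qquad
A=\begin{pmatrix}a&0\\ b&c\end{pmatrix},\qquad |a|<1,\quad |c|<1 .
\end{equation}
By \cite[Proposition 2.3]{ST}, the graph of a function $w(z)$ is
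$J$-complex exactly when
\begin{equation}\label{graph}
w_{\bar z}=a_1w_z+c_1\overline{w_z}+b_1,
\end{equation}
where $a_1=-a(1-|c|^2)/\Delta$, $c_1=c(1-|a|^2)/\Delta$,
$b_1=(b+ac\bar b)/\Delta$, and $\Delta=1-|ac|^2$. Note that
$|a_1|+|c_1|=(|a|+|c|)/(1+|ac|)<1$. A {\it leaf} is the image in
$S\times\C$ of the graph of a smooth solution of (\ref{graph}) on $\tS$.

Throughout, $\gamma_z$, $z\in bS$, is a smooth family of smooth Jordan
curves surrounding $0$, and
$\Lambda=\bigcup_{z\in bS}\{z\}\times\gamma_z$. Thus $\Lambda$ has one
totally real torus over each component of $bS$. A {\it filling} of
$\Lambda$ is a compact $C^1$ hypersurface $\Gamma\subset S\times\C^*$ with
boundary $\Lambda$ which is foliated by leaves and meets each line
$\{z\}\times\C$ transversally in a Jordan curve surrounding $0$.

\begin{theorem}\label{main}
Let $J$ be a smooth structure (\ref{A}) on $S\times\C$ with
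$|a|,|c|\le a_0<1$. Suppose that
\begin{equation}\label{osgood}
|b(z,w)|\le |w|\,M(|w|),\qquad \int_1^\infty\frac{dt}{tM(t)}=\infty,
\end{equation}
where $M:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing.
\begin{itemize}
\item[(i)] $\Lambda$ has a filling $\Gamma$ which, together with its
foliation, is of class $C^{1,\alpha}$ for some $\alpha>0$.
\item[(ii)] If $S=\overline\D$, then $\Gamma$ is unique, is smoothly
foliated by discs, and depends continuously on $A$ and $\Lambda$. Every
zero-free solution of (\ref{graph}) of class $W^{1,p}(\D)$, $p>2$, with
boundary in $\Lambda$ is one of these discs.
\item[(iii)] If $M$ is bounded and all $\gamma_z$ lie in $r\overline\D$,
then $|w|\le Cr$ on $\Gamma$, where $C$ depends only on $S$, $a_0$ and
$\sup M$.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{ST} imply ours with $S=\overline\D$
and constant $M$. We assume nothing about the derivatives of $A$ at
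infinity, and we allow, for example, $M(t)=\log(e+t)$. Over the disc one
can also drop the uniform ellipticity and obtain an exact bound.

\begin{theorem}\label{disc}
Let $J$ be a smooth structure (\ref{A}) on $\overline\D\times\C$ with
$b(z,0)=0$. Put $k(t)=\max_{|w|=t}(|a_1|+|c_1|)$, and let all $\gamma_z$ lie
in $r\overline\D$. Suppose that $|b_1|\le(1-k(|w|))\,\omega(|w|)$ for
$|w|\ge r$, where $\omega>0$ is continuous, and that
$\int_r^R dt/\omega(t)=2$ for some $R<\infty$. Then $\Lambda$ has a filling
with the properties in Theorem \ref{main}(ii), and $|w|\le R$ on it.
\end{theorem}

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] For every $S$ and every $M$ for which the integral in
(\ref{osgood}) converges, there is a structure with $a=c=0$ and
$|b|\le|w|M(|w|)$ such that $bS\times r\,b\D$ has no filling for large $r$.
The number $2$ in Theorem \ref{disc} cannot be decreased.
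\item[(ii)] Let $S$ be an annulus. For every $\alpha>0$ there is a
structure with $a=c=0$ and $|b|\le C|w|$ such that $bS\times b\D$ has
exactly one filling, and this filling is not of class $C^{1,\alpha}$.
\end{itemize}
\end{theorem}

The closest earlier work is \cite{ST}, from which we take the reduction to
a linear boundary condition and the use of the similarity principle. Over
the circle, S\l odkowski \cite{Sl} treated non-smooth fibers, and Duval and
Lawrence \cite{DL} treated certain two-sheeted tori; both work with the
standard structure. Sukhov and Tumanov \cite{ST2} filled tori by discs for
a class of tamed structures, which is a different direction from ours. Over
a bordered Riemann surface of genus $g$ with $m$ boundary components,
\v Cerne \cite{Ce} found a holomorphic graph attached to $\Lambda$ with at
most $2g+m-1$ zeros; see \cite{CF} for quasilinear
$\bar\partial$-equations. These are individual curves and do not form a
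filling. We have not found Theorem \ref{main}(i) in the literature even
for $A=0$. We do not determine the best exponent $\alpha$ in that special
case, and we assert uniqueness in general only over the disc.

The main point of the proof is an $L^p$ estimate for the curvature of the
slices of $\Gamma$, which we combine with the Leray--Schauder degree. We
also adapt three classical ideas: the level set method for maximum
estimates \cite{Ta}, the argument of Milnor and Wood \cite{Mi,Wo}, and the
overlapping domains of the Schwarz alternating method.

\section{Riemann--Hilbert problems and maximum principles}

Cut $S$ into a polygon along disjoint arcs transversal to $bS$, and lift
the polygon to a closed tile $P\subset\tS$. Let $G$ be the deck group and
let $\GG$ be the set of $g\in G\setminus\{1\}$ such that $gP$ and $P$ have a
common side. It consists of free generators of $G$ and their inverses.
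Enclose the cuts in disjoint closed neighborhoods in $S$, each a smoothly
bounded disc meeting $bS$ in two arcs. For $g\in\GG$, let $O_g$ be the lift
of such a neighborhood that contains $P\cap gP$. Put
$$
D=P\cup\bigcup_{g\in\GG}O_g .
$$
This is a smoothly bounded closed disc, and $O_g=D\cap gD=gO_{g^{-1}}$. The
set $bD\setminus b\tS$ consists of arcs $\Sigma_g\subset gP$, $g\in\GG$, whose
closures miss $P$. The set $bO_g\setminus b\tS$ consists of $\Sigma_g$ and
$g\Sigma_{g^{-1}}\subset P$. We fix $z_0\in P\cap b\tS$ and write
$\CC(K)=C^{2,1/2}(K)$.

We recall some facts from \cite{AIM,Ve} and \cite[Proposition 2.1]{ST}. Let
$K\subset\tS$ be a smoothly bounded closed disc. Let $q$ and $Q$ be bounded
measurable functions on $K$ with $|q|\le k<1$. There is a homeomorphism
$\xi:K\to\overline\D$ with $\xi_{\bar z}=q\xi_z$ such that $\xi$ and
$\xi^{-1}$ satisfy H\"older estimates depending only on $K$ and $k$. All
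local $W^{1,2}$ solutions of this equation are holomorphic functions of
$\xi$. The equation $r_{\bar z}=qr_z+Q$ has a solution in $W^{1,2}$ with
H\"older norm at most $C\sup|Q|$, which can be chosen either real or purely
imaginary on $bK$. Consequently, with $\phi$ holomorphic,
\begin{align}
|f_{\bar z}|\le k|f_z|+B\quad&\Longrightarrow\quad f=\phi\circ\xi+r,
\label{add}\\
|f_{\bar z}|\le k|f_z|+B|f|\quad&\Longrightarrow\quad f=(\phi\circ\xi)e^r .
\label{mult}
\end{align}

We call the equation
\begin{equation}\label{E}
u_{\bar z}=\mu(z,u)u_z+\nu(z,u)\overline{u_z}+\beta(z,u)
\end{equation}
{\it admissible} if $|\mu|+|\nu|\le k<1$ and the coefficients are smooth and
bounded on $\tS\times\C$, as is each of their derivatives. The difference
of two solutions satisfies a linear equation
\begin{equation}\label{L}
Lf:=f_{\bar z}-\mu f_z-\nu\overline{f_z}-Q_1f-Q_2\bar f=0 .
\end{equation}
Its coefficients are smooth functions of $z$, the two solutions, and their
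first derivatives.

\begin{proposition}\label{RH}
Let $\Theta\in\CC(bK)$ be real and let $z_1\in bK$. Put
$$
\mathcal Bf=\big(\Re(e^{-i\Theta}f)|_{bK},\ \Im(e^{-i\Theta}f)(z_1)\big).
$$
\begin{itemize}
\item[(i)] Let $L$ have coefficients in $C^{1,1/2}(K)$, with
$|\mu|+|\nu|\le k$. Then $(L,\mathcal B)$ is an isomorphism of $\CC(K)$ onto
$C^{1,1/2}(K)\times\CC(bK,\R)\times\R$. Its inverse is bounded in terms of
$k$ and the norms of $\Theta$ and the coefficients. If $Lf=0$ and
$\Re(e^{-i\Theta}f)|_{bK}=0$, then $f\equiv0$ or $f$ has no zeros in $K$.
\item[(ii)] An admissible equation has exactly one solution $u\in\CC(K)$
with prescribed $\mathcal Bu$. It is bounded in terms of the data, and
depends smoothly on them and on parameters in the equation.
\item[(iii)] Let $u$ solve an admissible equation in $D$, with $\Re u=0$ on
$D\cap b\tS$. Then $u$ is smooth on $P$, and its derivatives of positive
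order are bounded there in terms of $\sup_D|\Re u|$, $k$, and the bounds
for the coefficients.
\end{itemize}
\end{proposition}

\proof
These are standard consequences of (\ref{add}), (\ref{mult}) and the
Schauder estimates \cite{ADN}.

(i) For a solution of the homogeneous problem, use (\ref{mult}) with $r$
real on $bK$. Let $H$ be holomorphic in $\D$ with
$\Im H=\Theta\circ\xi^{-1}$ on $b\D$. Then $\Re(e^{-H}\phi)=0$ on $b\D$, so
$\phi$ is an imaginary multiple of $e^H$. This gives the last assertion and
the injectivity. By injectivity and compactness, the lower order term in
the Schauder estimate can be dropped, uniformly for bounded coefficients.
The continuity method, starting from $L=\partial_{\bar z}$ and $\Theta=0$,
gives surjectivity.

(ii) In (\ref{add}), $\phi$ solves a Riemann--Hilbert problem of index zero
with controlled H\"older data. Privalov's theorem bounds a H\"older norm of
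$u$, and the Schauder estimates then bound $u$ in $\CC(K)$. By (i), the
linearized problem is invertible and the solution is unique. The continuity
method for $t(\mu,\nu,\beta)$ and the implicit function theorem give the
rest.

(iii) Use (\ref{add}) with $r$ imaginary on $bD$. Then $\Re\phi$ is bounded
and vanishes on $\xi(D\cap b\tS)$. By reflection, a H\"older seminorm of $u$
is bounded near $P$. Now apply the local Schauder estimates repeatedly.
\qed

The next maximum principle holds on all of $\tS$.

\begin{proposition}\label{max1}
Let $f\in C^1(\tS)$, with $\Re f$ bounded above and $\Re f\le0$ on $b\tS$.
Suppose $|f_{\bar z}|\le k|f_z|+B$ on the set $\{\Re f>0\}$. Then
$\Re f\le CB$, where $C$ depends only on $S$ and $k<1$.
\end{proposition}

\proof
Let $m=\sup\Re f>0$. On $D\cap\{\Re f>0\}$ write $f_{\bar z}=qf_z+Q$ with
$|q|\le k$ and $|Q|\le B$, and put $q=Q=0$ on the rest of $D$. Take $\xi$ and
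$r$ as above, with $|r|\le C_1B$. The function $(\Re(f-r)-C_1B)^+$ is
subharmonic in $\xi$, is at most $m$, and vanishes on $D\cap b\tS$. By the
H\"older estimate for $\xi^{-1}$, the harmonic measure of
$\xi(\bigcup\Sigma_g)$ is at most some $\vartheta<1$ on $\xi(P)$, where
$\vartheta$ depends only on $S$ and $k$. Hence $\Re f\le\vartheta m+2C_1B$ on
$P$. The same holds on every tile $gP$, so $m\le2C_1B/(1-\vartheta)$.
\qed

On compact simply connected domains there is a sharp nonlinear version.

\begin{proposition}\label{max2}
Let $K\subset\tS$ be a compact domain of area $|K|$, and let $u=s+i\theta$ be
smooth on $K$, with $s\le s_0$ on $bK$. Suppose that, where $s>s_0$,
$$
|u_{\bar z}|\le k(s)|u_z|+(1-k(s))\psi(s)
$$
with continuous $0\le k<1$ and $\psi>0$. Then
$\int_{s_0}^{s}dt/\psi(t)\le2\sqrt{|K|/\pi}$ wherever $s>s_0$.
\end{proposition}

\proof
Put $|Du|=|u_z|+|u_{\bar z}|$ and $\mathcal J=|u_z|^2-|u_{\bar z}|^2$. The
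hypothesis gives
\begin{equation}\label{jac}
|Du|\,(|Du|-2\psi)\le\frac{1+k}{1-k}\,\mathcal J .
\end{equation}
By Stokes' formula, $\int g(s)\,ds\wedge d\theta=0$ for every continuous
function $g$ supported in $(s_0,\infty)$, and hence for every bounded Borel
one.

Let $T=\int_{s_0}^s dt/\psi$ and $E=\{t_1<T<t_2\}$, where $0<t_1<t_2$.
Multiply (\ref{jac}) by $\psi^{-2}$ and integrate over $E$. The right side
contributes zero, so $\int_E(|Du|/\psi)^2\le2\int_E|Du|/\psi$. By the
Cauchy--Schwarz inequality,
$$
\int_E|\nabla T|\le\int_E|Du|/\psi\le2|E| .
$$
The Euclidean isoperimetric inequality holds on the simply connected flat
surface $\tS$. With $V(t)=|\{T>t\}|$, the coarea formula therefore gives
$\int_{t_1}^{t_2}\sqrt{\pi V}\,dt\le V(t_1)-V(t_2)$. So the decreasing
function $\sqrt V$ has derivative at most $-\sqrt\pi/2$ almost everywhere on
$(0,\max T)$, and the bound follows.
\qed

\section{A priori estimates}

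In this section (\ref{E}) is admissible, and its coefficients are defined
on $S\times\C$ and are $2\pi i$-periodic in $u$. A prime denotes
$\partial/\partial\tau$. An {\it ordered family} is a $C^1$ map
$u:\tS\times\R\to\C$ with the following properties.
\begin{itemize}
\item[(a)] Each $u(\cdot,\tau)$ is a smooth solution of (\ref{E}), with
$\Re u=0$ on $b\tS$ and $u(z_0,\tau)=i\tau$.
\item[(b)] Each $u(z,\cdot)$ is injective, $u'\ne0$, and
$u(z,\tau+2\pi)=u(z,\tau)+2\pi i$.
\item[(c)] For every $g\in G$ there is a $C^1$ diffeomorphism $h_g$ of $\R$,
commuting with the translation by $2\pi$, such that
$u(gz,\tau)=u(z,h_g(\tau))$.
\end{itemize}
For such a family, the points $(z,e^{u(z,\tau)})$ form a compact $C^1$
hypersurface in $S\times\C^*$ with boundary $bS\times b\D$. Let
$$
\ell(z,\tau_1,\tau_2)=\log\frac{u(z,\tau_2)-u(z,\tau_1)}{i(\tau_2-\tau_1)}
$$
be the continuous branch that vanishes for $z=z_0$. On the diagonal it is
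$\log(u'/i)$.

\begin{proposition}\label{chords}
For an ordered family, $u-i\tau$, $\ell$, and each of their derivatives in
$z,\bar z$ are bounded on $D$. The bounds depend only on $S$, $k$ and the
bounds for the coefficients.
\end{proposition}

\proof
By (b) and (c), $\Re u$ is bounded. Proposition \ref{max1} applied to
$\pm u$ gives a uniform bound for it. Proposition \ref{RH}(iii), applied on
all tiles, bounds the derivatives of $u(\cdot,\tau)$ on $\tS$. This proves
the claim for $u-i\tau$.

If $\tau_2-\tau_1\in2\pi\Z\setminus\{0\}$, the quotient defining $\ell$
equals $1$, so $\ell=0$ by continuity in $z$. For $z\in b\tS$ the quotient is
always positive, and hence $\Im\ell=0$ there. For $z\in P$, the function
$\ell$ is invariant under adding $2\pi$ to both $\tau_j$, and tends to $0$ as
$|\tau_2-\tau_1|\to\infty$. So it is bounded on $P$. Finally,
$\Im\ell(gz,\tau_1,\tau_2)=\Im\ell(z,h_g(\tau_1),h_g(\tau_2))$, because both
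sides are branches of the same argument and agree for $\tau_2=\tau_1+2\pi$.
Thus $\Im\ell$ is bounded on $\tS$.

For $\tau_1\ne\tau_2$, the difference $u(\cdot,\tau_2)-u(\cdot,\tau_1)$
satisfies (\ref{L}), and each derivative of the coefficients is uniformly
bounded. Dividing by this difference, we get
\begin{equation}\label{ell}
\ell_{\bar z}=\mu\ell_z-e^{-2i\Im\ell}\big(\nu\overline{\ell_z}+Q_2\big)+Q_1 .
\end{equation}
This is an admissible equation for $i\ell$, and $\Re(i\ell)=0$ on $b\tS$.
Propositions \ref{max1} and \ref{RH}(iii) give uniform bounds for $\Im\ell$
and for the derivatives of $\ell$. Since $\ell=0$ at $z_0$, they also bound
$\ell$ on $D$. The bounds pass to the limit as $\tau_2\to\tau_1$.
\qed

The next estimate will allow us to cut off the coefficients.

\begin{proposition}\label{height}
Suppose that an ordered family satisfies
$|u_{\bar z}|\le k|u_z|+\psi(\Re u)$, where $\psi\ge1$ is continuous and
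nondecreasing on $\R$ and $\int_0^\infty ds/\psi=\infty$. Then
$|\Re u|\le C$, where $C$ depends only on $S$, $k$ and $\psi$.
\end{proposition}

\proof
Fix $\tau$ and write $u(\cdot,\tau)=s+i\theta$. Proposition \ref{max1}
applied to $-u$ gives $s\ge-C_1$. For $s\ge-C_1$ put
$$
\rho(s)=\frac1{\psi(s)+s+C_1},\qquad I(s)=\int_s^\infty\rho(t)^2dt .
$$
Since $\psi$ is nondecreasing, $I\le\rho$. Also $\int_0^\infty\rho=\infty$.
Otherwise the monotonicity of $\rho$ would give $s\rho(s)\to0$, so that
$\rho\psi\to1$, which contradicts the hypothesis.

Choose a smooth compactly supported $\eta\ge0$ on $\tS$, positive on $D$, with
$\sum_{g\in G}\eta^2(gz)=1$. Stokes' formula gives
$$
\int\eta^2\rho^2\,ds\wedge d\theta
=\int2\eta I\,d\eta\wedge d\theta-I(0)\int_{b\tS}\eta^2d\theta .
$$
By (\ref{jac}), $|Du|^2\le C(\mathcal J+\psi^2)$. Using $\rho\psi\le1$,
$I\le\rho$ and Young's inequality, we obtain
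\begin{equation}\label{energy}
\int\eta^2\rho^2|Du|^2\le C+C\Big|\int_{b\tS}\eta^2d\theta\Big| .
\end{equation}

We bound the last integral in the manner of Milnor and Wood. An increasing
homeomorphism $h$ of $\R$ commuting with the translation by $2\pi$ satisfies
$|h(\tau)-\tau-h(0)|\le2\pi$. This applies to the maps $h_g$, and to
$\Im u(z,\cdot)$ for $z\in b\tS$. Let $\chi:G\to\R$ be the homomorphism equal
to $h_g(0)$ on the free generators. With $|g|$ the word length, (c) gives
$$
|\theta(gz)-\theta(z)-\chi(g)|\le2\pi(|g|+1),\qquad z\in b\tS .
$$
Put $\theta_0(z)=\sum_{g}\eta^2(gz)\big(\theta(gz)-\chi(g)\big)$. Then
$|\theta-\theta_0|\le C$ on $b\tS\cap\operatorname{supp}\eta$. Moreover
$\theta_0(gz)=\theta_0(z)+\chi(g)$, so $d\theta_0$ is a closed form on $S$.
Therefore $\int_{b\tS}\eta^2d\theta_0=\int_{bS}d\theta_0=0$, and
$$
\Big|\int_{b\tS}\eta^2d\theta\Big|
=\Big|\int_{b\tS}(\theta-\theta_0)\,d(\eta^2)\Big|\le C .
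$$

By (\ref{energy}), the function $T=\int_0^s\rho$ satisfies
$\int_D|\nabla T|^2\le C$. In each $O_g\cap gP$ consider a fixed smooth
family of arcs parallel to the side $P\cap gP$, with endpoints on $b\tS$. By
Fubini's theorem, $\int|\nabla T|\le C$ along one of them. Since $T=0$ on
$b\tS$ and $\int_0^\infty\rho=\infty$, we have $s\le C$ on this arc. The
chosen arcs cut out a domain containing $P$, and Proposition \ref{max2}
bounds $s$ on it. The bound does not depend on $\tau$, so by (c) it holds on
all of $\tS$.
\qed

\section{Proof of the main theorem}

The main step is the following existence result. Put $\T=\R/2\pi\Z$.

\begin{proposition}\label{exist}
Every equation (\ref{E}) as in Section 3 has an ordered family with
$u-i\tau\in C^{1,\alpha}(\T,\CC(D))$ for some $\alpha>0$.
\end{proposition}

We obtain $u$ as a limit of fixed points of compact maps. Let $(E_t)$,
$0\le t\le1$, be (\ref{E}) with coefficients $t(\mu,\nu,\beta)$. By
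Proposition \ref{chords}, there are $C_0$ and $0<c_0\le1/2$ such that every
ordered family of every $(E_t)$ satisfies, on $D$,
\begin{equation}\label{apriori}
\|u-i\tau\|_{C^1(\T,\CC(D))}\le C_0,\qquad
|u(z,\tau_2)-u(z,\tau_1)|\ge2c_0|\tau_2-\tau_1| .
\end{equation}

Let $\HH$ be the real Banach space of $f\in\CC(P)$ with $f(z_0)=0$ and
$\Re f=0$ on $P\cap b\tS$. The numbers $1<p\le2$ and $R>0$ will be chosen
later; put $\alpha=1-1/p$. We work in the affine space
$i\tau+W^{2,p}(\T,\HH)$, which is contained in $i\tau+C^{1,\alpha}(\T,\HH)$.
Let $\Omega$ be its bounded open subset defined by
$$
\|u-i\tau\|_{C^1(\T,\HH)}+\|u''\|_{L^p(\T,\HH)}<R,\qquad
\inf_{z\in P,\ \tau_1\ne\tau_2}
\frac{|u(z,\tau_2)-u(z,\tau_1)|}{|\tau_2-\tau_1|}>c_0 .
$$
We write $\|\cdot\|$ for the $\CC$ norm in $z$ on the set in question, and
$\|\cdot\|_p$ for the $L^p(\T)$ norm of this quantity. Until Lemma
\ref{curv}, constants may depend on $p$ and $R$, but not on $t$ or on the
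small parameter $\eps$.

Let $\delta_\eps\ge0$ be an even smooth mollifier of width $\eps$. For
$u\in\overline\Omega$ let $U=\delta_\eps*u$, the convolution being in $\tau$.
Then
\begin{equation}\label{moll}
\begin{gathered}
\|U-u\|\le C\eps^{1+\alpha},\qquad \|U'-u'\|\le C\eps^\alpha,\\
\|U''\|_p\le C,\qquad \sup_\tau\|U''\|+\|U'''\|_p\le C/\eps .
\end{gathered}
\end{equation}
As in the proof of Proposition \ref{chords}, $\log(u'/i)$ has a periodic
branch that is real on $P\cap b\tS$. For small $\eps$ the same is true of
$\log(U'/i)$, and $|U'|\ge c_0/2$.

For $g\in\GG$ choose an endpoint $z_g$ of the side $P\cap gP$, so that
$z_{g^{-1}}=g^{-1}z_g$. Define a diffeomorphism $h_g$ of $\R$ and a function
$U_g$ on $gP\times\R$ by
$$
U(z_g,\tau)=U(z_{g^{-1}},h_g(\tau)),\qquad
U_g(z,\tau)=U(g^{-1}z,h_g(\tau)).
$$
Then $h_{g^{-1}}=h_g^{-1}$, the derivative $h_g'$ is bounded above and below,
and $U_g$ satisfies the second line of (\ref{moll}). Let $\hat u(\cdot,\tau)$
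be the solution of $(E_t)$ in $D$ with
\begin{equation}\label{bc}
\Re\hat u=0\ \text{ on }D\cap b\tS,\qquad
\Im\frac{\hat u-U_g}{U_g'}=0\ \text{ on }\Sigma_g,\qquad
\hat u(z_0,\tau)=i\tau .
\end{equation}
This is a problem of the type in Proposition \ref{RH}(ii). Indeed, on
$bD\cap gP$ take $\Theta=\arg(U_g'/i)$ and the boundary value
$\Re(e^{-i\Theta}U_g)$. Both vanish on $b\tS$, so they extend by zero to
functions in $\CC(bD)$. In particular $\hat u-i\tau$ is periodic in $\tau$
and bounded in $\CC(D)$ independently of $\eps$.

Put $\Phi_{t,\eps}(u)=\hat u|_P$. For fixed $\eps$, the data in (\ref{bc})
depend smoothly on $(u,\tau)$, with bounded derivatives in $\tau$. By
Proposition \ref{RH}, the map $(t,u)\mapsto\Phi_{t,\eps}(u)-i\tau$ is smooth,
and its image is bounded in $C^3(\T,\HH)$ and in $C^0(\T,C^3(P))$. By the
Arzel\`a--Ascoli theorem and interpolation, the image is relatively compact
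in $C^2(\T,\HH)$. So $\Phi_{t,\eps}$ is a compact homotopy on
$\overline\Omega$. We always extend a fixed point $u$ to $D$ by $\hat u$.

\begin{lemma}\label{glue}
A fixed point $u\in\overline\Omega$ of $\Phi_{t,\eps}$ satisfies
\begin{equation}\label{Y}
\|u-U_g\|\le C\eps^{1+\alpha}\quad\text{on }D\cap gP .
\end{equation}
Any sequence of such fixed points with $\eps\to0$ has a subsequence along
which $t$ converges and $u-i\tau$ is bounded in $W^{2,p}(\T,\CC(D))$ and
converges in $C^1(\T,\CC(D))$. The limit of $u$ extends to an ordered family.
Along this subsequence, $\kappa=\Im(u''/u')$ satisfies
\begin{equation}\label{transfer}
\kappa(z,\tau)=h_g'(\tau)\,(\delta_\eps*\kappa)(g^{-1}z,h_g(\tau))+o(1)
\quad\text{in }L^p(\Sigma_g\times\T).
\end{equation}
\end{lemma}

\proof
The function $u_g(z,\tau)=u(g^{-1}z,h_g(\tau))$ solves $(E_t)$ in $gD$. Hence
$W=u-u_g$ satisfies an equation (\ref{L}) on $O_g$, with coefficients bounded
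in $C^{1,1/2}$. On $bO_g$ put $\Theta=\arg(U_g'/i)$ in $gP$ and
$\Theta=\arg(U'/i)$ in $P$. The conditions (\ref{bc}) for $g$ and $g^{-1}$ give
$$
\Re(e^{-i\Theta}W)=
\begin{cases}
\Re\big(e^{-i\Theta}(U_g-u_g)\big)&\text{on }bO_g\cap gP,\\
\Re\big(e^{-i\Theta}(u-U)\big)&\text{on }bO_g\cap P.
\end{cases}
$$
Also $W=(u-U)+(U_g-u_g)$ at $z_g$. By (\ref{moll}) and Proposition
\ref{RH}(i), $\|W\|\le C\eps^{1+\alpha}$ on $O_g$. This proves (\ref{Y}).

Put $Y=u-U_g$ and $V=1/U_g'$. On $bD\cap gP$ we have $\Im(YV)=0$.
Differentiating in $\tau$, we find
\begin{equation}\label{diff}
\Im(u'V)=-\Im(YV'),\qquad
\Im(u''V)=\Im(U_g''V)-\Im(2Y'V'+YV'').
\end{equation}
By (\ref{moll}) and (\ref{Y}), $\|YV'\|+\|YV''\|_p\le C\eps^\alpha$ and
$\|V'\|_p\le C$. The function $u'$ solves the linearization of $(E_t)$, so the
first identity and Proposition \ref{RH}(i) bound it in $\CC(D)$. The function
$u''$ solves the same linear equation with a right side bounded in
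$C^{1,1/2}(D)$. The second identity therefore bounds $\|u''\|_p$ on $D$.
Thus $Y$ is bounded in $C^{1,\alpha}(\T,\CC(D\cap gP))$. By (\ref{Y}) and
interpolation, $\|Y'\|\to0$ uniformly in $\tau$.

By Proposition \ref{RH}(iii) and interpolation, a subsequence converges in
$C^1(\T,\CC(P))$. Then the maps $h_g$ converge in $C^1$, and $u=U_g+Y$
converges in $C^1(\T,\CC(D\cap gP))$. The limit satisfies $u=u_g$ on each
$O_g$. Since $G$ is free, the rule (c) extends it consistently to $\tS$.
Property (b) follows from the definition of $\Omega$, and (a) is clear.

Finally, $u'V\to1$ uniformly, so (\ref{diff}) gives, in
$L^p(\Sigma_g\times\T)$,
$$
\kappa=\Im\frac{U_g''}{U_g'}+o(1)
=h_g'(\tau)\Big(\Im\frac{U''}{U'}\Big)(g^{-1}z,h_g(\tau))+o(1).
$$
The functions $u'$ are equicontinuous and bounded away from zero. Hence
$U''/U'=\delta_\eps*(u''/u')+o(1)$ in $L^p(\T)$, uniformly in $z\in P$. This
proves (\ref{transfer}).
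\qed

The quantity $\kappa/|u'|$ is the curvature of the curve $u(z,\cdot)$. We now
estimate it independently of $R$.

\begin{lemma}\label{curv}
There are $p>1$ and $C_1$, depending only on $S$ and (\ref{E}), such that for
every $R$ and every subsequence as in Lemma \ref{glue},
$$
\limsup\|u''\|_{L^p(\T,\HH)}\le C_1 .
$$
\end{lemma}

\proof
In this proof constants do not depend on $R$, while the terms $o(1)$ may.
Put $v=u'$ and $f=v'/v$, so that $\kappa=\Im f$. The limit is an ordered
family. Hence, by Proposition \ref{chords}, $u-i\tau$, $v$ and $1/v$ are
bounded in $\CC(D)$ by such constants for all late terms of the sequence.

The function $\ell=\log(v/i)$ satisfies (\ref{ell}), where $\mu,\nu,Q_1,Q_2$
are now the coefficients of the linearization of $(E_t)$ at $u$. These are
smooth functions of $z$, $u$ and $u_z$. Differentiating in $\tau$, we get
$$
f_{\bar z}=\mu f_z+\nu\frac{\bar v}{v}\,\overline{f_z}+B\kappa+F,\qquad
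B=-2i\frac{\bar v}{v}\big(\nu\overline{\ell_z}+Q_2\big).
$$
Here $F$ collects the terms containing $\mu'$, $\nu'$, $Q_1'$ and $Q_2'$, so it
is bounded in $C^{1,1/2}(D)$. Note that $\Re f$ enters only through its
gradient. Solving for this gradient, we obtain
\begin{equation}\label{conj}
(-\partial_y\Re f,\ \partial_x\Re f)
=\sigma\nabla\kappa+\mathbf q\,\kappa+\mathbf F .
\end{equation}
The real matrix $\sigma$ satisfies $\sigma X\cdot X\ge |X|^2/C$, by the
ellipticity condition $|\mu|+|\nu|\le k$. The coefficients $\sigma$,
$\mathbf q$, $\mathbf F$ are bounded and converge in $C^{1,1/2}(D)$, uniformly
in $\tau$. Taking the divergence gives
$$
\LL\kappa:=\dv(\sigma\nabla\kappa+\mathbf q\,\kappa)=-\dv\mathbf F,\qquad
\kappa=0\ \text{ on }D\cap b\tS .
$$
The local Schauder estimate for $\kappa$, together with (\ref{conj}) and
$f(z_0)=0$, yields
$$
\|f\|_{\CC(P)}\le C\big(1+\|\kappa\|_{L^1(D)}\big).
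$$
Since $u''=vf$, it suffices to bound $\kappa$ in $L^p(D\times\T)$.

For a smooth convex function $\phi$,
$$
\LL\phi(\kappa)\ge\dot\phi(\kappa)\,\LL\kappa
+\big(\phi(\kappa)-\kappa\dot\phi(\kappa)\big)\dv\mathbf q ,
$$
where the dot denotes the derivative. Define
$$
m=|\kappa|^p|v|^{1-p},\qquad
\KK m=|v|^{1-p}\big(\LL+(p-1)\dv\mathbf q\big)\big(|v|^{p-1}m\big).
$$
Taking $\phi(\kappa)=|\kappa|^p$, we get
\begin{equation}\label{kato}
\KK m\ge-C|\kappa|^{p-1},\qquad m=0,\ \nabla m=0\ \text{ on }D\cap b\tS .
\end{equation}
To justify this and Green's formula below, one uses
$\phi(\kappa)=(\kappa^2+\delta^2)^{p/2}-\delta^p$ and lets $\delta\to0$.

We construct a test function from the limiting family. Let $\KK_0^*$ be the
formal adjoint of $\KK$ for that family; in the rest of the proof $h_g$ also
refers to it. The coefficients $\sigma$ and $\mathbf q$ depend on $v$ only
through $\bar v/v$ and $v_z/v$. A change of the parameter $\tau$ multiplies
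$v$ by a positive function of $\tau$ alone. Hence, by (c), $\KK_0^*$ is
invariant under $(z,\tau)\mapsto(g^{-1}z,h_g(\tau))$.

By Proposition \ref{chords}, the coefficients of $\KK_0^*$ differ by $O(p-1)$
from those of $\LL^*=\dv(\sigma^T\nabla)-\mathbf q\cdot\nabla$. Choose a
constant $x_0\le\min_S x$. For large $N$ we have
$\LL^*e^{N(x-x_0)}\ge3$. Thus, for a suitable constant $N_1$ and for $p$ close
to $1$, the function $\Psi=N_1-e^{N(x-x_0)}$ on $S$ satisfies
$$
\Psi\ge1,\qquad \KK_0^*\Psi\le-2 .
$$
The numbers $N$, $N_1$ and $p$ depend only on the bounds in Proposition
\ref{chords}. This fixes $p$. The existence of $\Psi$ implies the maximum
principle for $\KK_0^*$, and the unique solvability of its Dirichlet problem.

Choose smooth functions $0\le\chi_g\le1$ on $bO_g$ with $\chi_g=0$ on
$\Sigma_g$ and $\chi_g(z)+\chi_{g^{-1}}(g^{-1}z)=1$. For each $\tau$ solve
$$
\KK_0^*\Psi_g=\tfrac12\KK_0^*\Psi\ \text{ in }O_g,\qquad
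\Psi_g=\chi_g\Psi\ \text{ on }bO_g .
$$
Then $\Psi_g\ge0$, and $\Psi_g$ is continuous in $\tau$ with values in
$C^2(O_g)$. By invariance and uniqueness,
\begin{equation}\label{split}
\Psi_g(z,\tau)+\Psi_{g^{-1}}(g^{-1}z,h_g(\tau))=\Psi(z).
\end{equation}
Let $\widehat\Psi$ equal $\Psi_g$ on each $O_g$ and $\Psi$ on the rest of $D$. It
is continuous, $0\le\widehat\Psi\le\Psi$, and it vanishes on the arcs
$\Sigma_g$. On each piece, $\KK_0^*\widehat\Psi\le-1$.

Let $n_g\ge0$ be the conormal derivative of $\Psi_g$ on $\Sigma_g$, directed
into $O_g$. By (\ref{split}), the conormal derivative of $\Psi_{g^{-1}}-\Psi$
on $g^{-1}\Sigma_g$, directed into $O_{g^{-1}}$, is
$-n_g(gz,h_g^{-1}(\tau))$. Apply Green's formula on each piece and integrate
in $\tau$. There are no terms on $b\tS$, by (\ref{kato}). The coefficients of
$\KK^*$ converge uniformly to those of $\KK_0^*$, and $\int\sup_Dm\,d\tau$ is
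bounded by Lemma \ref{glue}. We obtain
\begin{align*}
-C\iint_{D\times\T}|\kappa|^{p-1}\le{}&-\iint_{D\times\T}m+o(1)\\
&+\sum_{g\in\GG}\Big(\iint_{\Sigma_g\times\T}n_g\,m
-\iint_{g^{-1}\Sigma_g\times\T}n_g(gz,h_g^{-1}(\tau))\,m\Big).
\end{align*}

On $\Sigma_g$ we have
$|v(z,\tau)|=h_g'(\tau)|v(g^{-1}z,h_g(\tau))|+o(1)$ uniformly. We combine this
with (\ref{transfer}), Jensen's inequality and the equicontinuity of $v$.
Then we change the variable $\tau$, using the $C^1$ convergence of the gluing
maps. The result is
$$
\iint_{\Sigma_g\times\T}n_g\,m\le
\iint_{g^{-1}\Sigma_g\times\T}n_g(gz,h_g^{-1}(\tau))\,(\delta_\eps*m)+o(1).
$$
Since $n_g$ is uniformly continuous, replacing $\delta_\eps*m$ by $m$ costs
$o(1)$. Thus every term of the sum over $\GG$ is at most $o(1)$, and
$$
\iint_{D\times\T}|\kappa|^p\le C\iint_{D\times\T}|\kappa|^{p-1}+o(1).
$$
H\"older's inequality now gives the required bound.
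\qed

\paragraph{Proof of Proposition \ref{exist}:}
Take $p$ from Lemma \ref{curv}, and $R=C_0+C_1+1$. If $\eps$ is small, then
$\Phi_{t,\eps}$ has no fixed point on $b\Omega$ for any $t$. Indeed, by Lemmas
\ref{glue} and \ref{curv} and by (\ref{apriori}), a sequence of fixed points in
$\overline\Omega$ with $\eps\to0$ has a subsequence that lies in $\Omega$. So
the Leray--Schauder degree \cite{De} of $\mathrm{id}-\Phi_{t,\eps}$ on $\Omega$
does not depend on $t$.

Let $t=0$. Then $u=i\tau$ is a fixed point. Let $u$ be any fixed point, and put
$d=\max_{P\times\T}|\Re u|$. By (\ref{bc}) and (\ref{Y}), on $\Sigma_g$ we have
$u=U_g+\lambda U_g'$ with $\lambda$ real and $|\lambda|\le C\eps^{1+\alpha}$.
Also $|\Re U_g|\le d$ and $|\Re U_g'|\le Cd/\eps$. The function $\Re u$ is
harmonic in $D$ and vanishes on $D\cap b\tS$. Hence
$d\le\vartheta(1+C\eps^\alpha)d$, with $\vartheta<1$ as in Proposition
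\ref{max1}. For small $\eps$ this gives $d=0$, so $u=i\tau$.

Similarly, a fixed vector $\dot u$ of the derivative of $\Phi_{0,\eps}$ at
$i\tau$ extends holomorphically to $D$, and satisfies
$\Re\dot u(z,\tau)=\Re(\delta_\eps*\dot u)(g^{-1}z,\tau)$ on $\Sigma_g$. The same
argument gives $\dot u=0$. Thus the only fixed point is nondegenerate, and the
degree is $\pm1$.

It follows that $\Phi_{1,\eps}$ has a fixed point in $\Omega$ for every small
$\eps$. By Lemma \ref{glue}, a subsequence converges to an ordered family for
(\ref{E}), and the bound in $C^{1,\alpha}(\T,\CC(D))$ passes to the limit.
\qed

\paragraph{Proof of Theorem \ref{main}(i) and (iii):}
As in \cite{ST}, we first make $\Lambda=bS\times b\D$. Let $\varphi_z$ be the
Riemann map of $\D$ onto the interior of $\gamma_z$, with $\varphi_z(0)=0$ and
positive derivative at $0$. The curves $t^{-1}\varphi_z(t\,b\D)$, followed by a
dilation, deform $\gamma_z$ to $b\D$ inside $\C^*$, smoothly in $z$. Extend this
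deformation to an ambient isotopy and run it over a collar of $bS$. We get a
fiber preserving diffeomorphism of $S\times\C$ that takes $\Lambda$ to
$bS\times b\D$ and is the identity outside a compact subset of $S\times\C^*$.
It preserves the form (\ref{A}), by \cite[Proposition 2.2]{ST}. The
hypotheses persist, with a larger $a_0<1$ and a multiple of $M$.

Multiply the coefficients of (\ref{graph}) by a smooth compactly supported
function of $|w|$, with values in $[0,1]$ and equal to $1$ for $|w|\le R_0$. The
substitution $w=e^u$ then gives (\ref{E}) with
$$
\mu=a_1,\qquad \nu=e^{\bar u-u}c_1,\qquad \beta=e^{-u}b_1 .
$$
Since $b_1(z,0)=0$, this equation is admissible and periodic. Its solutions
satisfy $|u_{\bar z}|\le k|u_z|+\psi(\Re u)$ with $\psi(s)=C(1+M(e^s))$, where
$k$ and $C$ do not depend on $R_0$. By (\ref{osgood}),
$\int_0^\infty ds/\psi=\infty$.

Proposition \ref{exist} gives an ordered family, and Proposition \ref{height}
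bounds $|\Re u|$ independently of $R_0$. For large $R_0$, the functions
$e^{u(\cdot,\tau)}$ therefore solve (\ref{graph}) without the cut-off. By (b) and
(c), the points $(z,e^{u(z,\tau)})$ form a filling. This parametrization is of
class $C^{1,\alpha}$, which proves (i).

Part (iii) follows from Proposition \ref{max1}, applied to $\log(w/r)$ on each
leaf in the original coordinates.
\qed

\paragraph{Proof of Theorems \ref{disc} and \ref{main}(ii):}
Cut off the coefficients of (\ref{graph}) outside $\{|w|\le R+1\}$ in the same
way. Then straighten $\Lambda$ and put $w=e^u$. Proposition \ref{RH}(ii) gives
solutions $u(\cdot,\tau)$ with $\Re u=0$ on $b\D$ and $u(1,\tau)=i\tau$. By the
Schauder estimates they are smooth in $(z,\tau)$. By Proposition \ref{RH}(i),
neither $u'$ nor the difference of two distinct solutions has a zero. So they
form a smooth filling for the truncated equation.

In the original coordinates, Proposition \ref{max2} applies to $\log w$ on each
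disc, with $\psi(s)=e^{-s}\omega(e^s)$ and $s_0=\log r$. It gives $|w|\le R$, so
the cut-off is inactive.

A zero-free $W^{1,p}$ solution with boundary in $\Lambda$ is H\"older
continuous, and hence smooth by elliptic regularity. Two such solutions that
agree at $z=1$ solve the same truncated equation if the cut-off is far enough
out. By Proposition \ref{RH}(ii) they coincide. This proves uniqueness.
Continuous dependence follows from uniqueness and the implicit function
theorem. Finally, Theorem \ref{main}(ii) is the case $\omega(t)=CtM(t)$.
\qed

\section{Sharpness}

\paragraph{Proof of Theorem \ref{sharp}(i):}
Choose a smooth function $\psi$ on $\R$, constant near $-\infty$, with
$M(e^s)/2\le\psi(s)\le M(e^s)$. Choose a smooth real function $\varrho$ on $S$
with $\varrho|_{bS}=0$, $\max\varrho>0$ and $|\varrho_{\bar z}|\le1$. Put
$$
a=c=0,\qquad b=w\,\psi(\log|w|)\,\varrho_{\bar z},\qquad
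T=\int_{\log r}^{\log|w|}\frac{ds}{\psi(s)}-\varrho(z).
$$
Suppose $\Gamma$ is a filling of $bS\times r\,b\D$. Along a leaf, with
$\theta=\arg w$, equation (\ref{graph}) reads
$\psi T_{\bar z}+i\theta_{\bar z}=0$. Hence $\dv(\psi\nabla T)=0$. The function
$T$ attains its extrema on $\Gamma$ and vanishes on $\Lambda$, and every leaf
meets $\Lambda$. By the strong maximum principle, $T=0$ on $\Gamma$. Therefore
$$
\max\varrho<\int_{\log r}^\infty\frac{ds}{\psi(s)},
$$
which fails for large $r$.

On the disc, $\varrho$ can be taken uniformly close to $2(1-|z|)$. With
$\omega(t)=t\psi(\log t)$, the identity $T=0$ then shows that the number $2$
in Theorem \ref{disc} cannot be decreased, either for existence or for the
bound.
\qed

\paragraph{Proof of Theorem \ref{sharp}(ii):}
We use the coordinate $\zeta=x+iy$, $x\in\R/2\pi\Z$, $0\le y\le\pi$, on the
annulus. Let $\lambda=n-1/n$ and $\gamma=n/\lambda$, where $n$ is so large that
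$1<\gamma<\min(2,1+\alpha)$. Choose $2\pi$-periodic real functions $X$ and
$\chi$ as follows. The function $X$ is smooth and equals $\lambda\tau$ near
$\tau=0$. The function $\chi$ is smooth outside $2\pi\Z$, equals
$|\tau|^\gamma$ near $0$, and satisfies $|\chi'|\le1/2$. Put
$$
F(y,\tau)=i\tau+\chi(\tau)\big(i\cos y-n^{-1}\sin y\big).
$$
For each $y$, the map $\Im F(y,\cdot)$ is a $C^1$ diffeomorphism of $\R$, smooth
outside $2\pi\Z$. Define a function $\beta(y,\theta)$, periodic in $\theta$, by
$$
2\beta(y,\Im F)=XF_\tau+iF_y .
$$
Near $\tau=0$ the right side equals $i\lambda(\tau+\chi\cos y)=i\lambda\Im F$.
Hence $\beta$ is smooth everywhere. If $d\tau/dx=X(\tau)$, then
$u=F(y,\tau(x))$ solves
\begin{equation}\label{ex}
u_{\bar\zeta}=\beta(y,\Im u).
\end{equation}
These solutions sweep out a hypersurface $\Gamma_0$ of the form
$\Re u=\varphi(y,\Im u)$, where $\varphi=0$ for $y=0$ and $y=\pi$. Near
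$\theta=0$ we have $\varphi(\pi/2,\theta)=-|\theta|^\gamma/n$. So $\Gamma_0$ is not
of class $C^{1,\alpha}$.

Let $a=c=0$, and let $b$ be $w\beta(y,\arg w)$, cut off to zero near $w=0$. By
Proposition \ref{max1}, every filling $\Gamma$ of $bS\times b\D$ satisfies
$|\log|w||\le C$, with $C$ independent of the cut-off. Place the cut-off in
$\{|w|<e^{-C}\}$. Then all leaves of $\Gamma$ solve (\ref{ex}), with $u=\log w$.

Suppose that $\Re u-\varphi(y,\Im u)$ has a maximum $t>0$ on $\Gamma$. It is
attained at an interior point of a leaf $u_1$. Equation (\ref{ex}) is invariant
under real translations of $u$. So there is a solution $u_0$ in $\Gamma_0$ such
that $f=u_1-u_0-t$ vanishes at this point and $|f_{\bar\zeta}|\le C|f|$. On the
boundary $\Re f=-t$, so $f\not\equiv0$. By (\ref{mult}), the zero is isolated
and has positive index. Hence $f$ takes small positive values, which
contradicts the maximality of $t$. A negative minimum is excluded in the same
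way.

Thus $\Gamma\subset\Gamma_0$, and equality holds because the slices of both are
Jordan curves. A filling exists by Theorem \ref{main}, so $\Gamma_0$ is the only
one.
\qed

\end{document}
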